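\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}[1]{\langle #1\rangle}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Analogues of Andrews's determinant]
{Basic and elliptic analogues\\ of Andrews's determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Rosengren's $q$-analogue of Andrews's determinant to all the
variations found by Ciucu, Eisenk\"olbl, Krattenthaler and Zare. We also
evaluate three determinants of theta functions, which contain the two
$q$-determinants of Mills, Robbins and Rumsey. This gives elliptic product
formulas for cyclically symmetric and descending plane partitions.
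\end{abstract}

\maketitle

\section{Introduction}

The determinant
\begin{equation}\label{cd}
\det_{0\le m,n\le N-1}\left(\delta_{mn}+t\binom{x+m+n}{n}\right)
\end{equation}
was computed for $t=1$ by Andrews \cite{a} in 1979. It then counts cyclically
symmetric plane partitions if $x=0$ and descending plane partitions if $x=2$.
Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{cekz} showed that it factors
completely for every sixth root of unity $t$.

Two kinds of $q$-analogue are known, both with $t=1$. Mills, Robbins and Rumsey
\cite{mrr} proved conjectures of Macdonald and Andrews by evaluating
\begin{equation}\label{md}
\det_{0\le m,n\le N-1}\left(\delta_{mn}
+t\,q^{3m+\binom{x+2}2}\bin{x+m+n}{n}_{q^3}\right)
\end{equation}
for $x=0$ and $x=2$. A $q$-analogue for general $x$, asked for in \cite{kr},
was found by Rosengren \cite[Thm.~6.4]{r}. He pointed out that it does not
include the evaluations of \eqref{md}. The later extensions of \eqref{cd} that
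we know of, such as \cite{ai,dktw,kt}, involve ordinary binomial coefficients.

We will improve on both kinds of $q$-analogue. In Theorem~\ref{qt} we give a
$q$-analogue of \eqref{cd} for general $x$ and for all $t$ with $t^6=1$. The
case $t=1$ is equivalent to Rosengren's theorem.

Our main result, Theorem~\ref{et}, is an elliptic analogue of \eqref{cd} for
$x=0,1,2$. It depends on a nome $p$ as well as on $q$, and for $p=0$ the matrix
is that of \eqref{md}. It thus contains, and reproves, both evaluations of
Mills, Robbins and Rumsey. The case $x=1$ seems to be new even for $p=0$. To
state one consequence, let
$$Q=q^3,\qquad \theta(z;p)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad
\ep{a}_n=\prod_{j=0}^{n-1}\theta(aQ^j;p^3),$$
and put
\begin{equation}\label{v}
v(a)=q\,\frac{\theta(pQ^{a-1};p^3)}{\theta(pQ^{a+1};p^3)}.
\end{equation}
Summing over cyclically symmetric plane partitions in a cube of side $N$, we
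have
\begin{multline}\label{em}
\sum_\pi\prod_{(i,j,l)\in\pi}v(j+l-2i)\\
=\theta(p;p^3)^N\prod_{k=0}^{N-1}
\frac{\theta(q^{3k+2};p)}{\theta(q^{3k+1};p)}
\frac{\ep Q_{3k+1}\ep Q_k\ep{pQ}_k^3\ep{p^2Q}_k}
{\ep Q_{2k}\ep Q_{2k+1}\ep{pQ}_{2k}\ep{pQ}_{2k+1}}.
\end{multline}
When $p=0$, the summand is $q^{|\pi|}$ and \eqref{em} is Macdonald's
conjecture. This identity and its companion for descending plane partitions are
proved in \S\ref{ps}. The weights are a cyclically invariant case of those in
the elliptic MacMahon formula of Borodin, Gorin and Rains \cite{bgr}. We have
not found one identity that contains both Theorem~\ref{qt} and
Theorem~\ref{et}.

The method of \S\ref{qs} is taken from \cite{r}, where it is attributed to
Colomo and Pronko \cite{cp}. In particular, the idea of splitting an
Askey--Wilson weight by the quintuple product identity is Rosengren's. In
\S\ref{es} we argue differently, realizing the matrix through an operator $T$
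with $T^3=1$. As in \cite{mrr}, the quotient of consecutive determinants is read
off from one explicit vector. We find it by solving $(1+T+T^2)\Phi=0$, an
equation of the type used by Stroganov \cite{st} for the six-vertex model.

\section{Preliminaries on $q$-series and theta functions}\label{pre}

We follow the notation of \cite{gr}. Throughout, $\om=e^{2\pi\mathrm i/3}$ and
$Q=q^3$, and $\oint$ denotes the mean value over the unit circle. We will use
that $\theta(qz;q)=\theta(1/z;q)=-\theta(z;q)/z$.

For $|c|<|z|<1/|b|$, \emph{Ramanujan's summation} \cite[(II.29)]{gr} reads
\begin{equation}\label{ram}
w_a(z):=\frac{\theta(az;q)}{(bz,c/z;q)_\infty}
=\frac{(ac,qb/a;q)_\infty}{(q,bc;q)_\infty}
\sum_{n=-\infty}^\infty\frac{(a/b;q)_n}{(ac;q)_n}(bz)^n.
\end{equation}
Let $E_\kappa(z)=\theta(\om z;q)-\kappa\theta(\om^2z;q)$. The \emph{quintuple
product identity}, in the form \cite[Lemma~6.2]{r}, is
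\begin{equation}\label{qp}
E_\om(z)=C\,\frac{\theta(z^2;Q)}{\theta(z;Q)},\qquad
C=(1-\om)\frac{(Q;Q)_\infty}{(q;q)_\infty}.
\end{equation}
The functional equations for $\theta$ give
\begin{equation}\label{qq}
E_1(z)=-\om zE_\om(qz),\qquad E_{\om^2}(z)=-\om^2E_\om(q/z).
\end{equation}

Write $\xi=z+1/z$ and
$A_n(\Delta)=\det_{0\le i,j\le n-1}\big(\frac12\oint\xi^{i+j}\Delta\big)$. This
is the product of the first $n$ squared norms of the monic orthogonal
polynomials in $\xi$. The function
$$\Delta_{a,\beta}(z)=\frac{(z^2,z^{-2};Q)_\infty}
{(az,a/z;Q)_\infty(\beta z,\beta/z;q)_\infty}$$
is the \emph{Askey--Wilson weight} with base $Q$ and parameters
$a,\beta,\beta q,\beta q^2$. Hence, by \cite[\S7.5]{gr},
\begin{equation}\label{aw}
A_n(\Delta_{a,\beta})=\prod_{k=0}^{n-1}
\frac{(a\beta^3Q^{2k+1};Q)_\infty}
{(a\beta^3Q^k;Q)_k(Q^{k+1};Q)_\infty(a\beta Q^k,q\beta^2Q^k;q)_\infty}
\end{equation}
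for $0<a,\beta,q<1$. By dominated convergence, $a=1$ is also allowed.

For the elliptic case we use additive notation. Let $0<p,q<1$ with $p=Q^u$ and
$u$ irrational, put $\rho=Q^{1/(6u)}$ and define
$$[z]=\rho^{z^2}Q^{-z/2}\theta(Q^z;p^3),\qquad
f(z)=[z+u]=p^{-1/3}\rho^{z^2}q^{-z/2}\theta(pQ^z;p^3).$$
Then $[-z]=[z+3u]=-[z]$. At the integers, $f$ has no zeros and $[z]$ vanishes
only for $z=0$. With $\varphi(y,z)=[y+z][y-z]$, \emph{Weierstrass's addition
formula} \cite[\S11.4]{gr} is
\begin{equation}\label{wei}
\varphi(z_0,z_1)\varphi(z_2,z_3)+\varphi(z_0,z_2)\varphi(z_3,z_1)
+\varphi(z_0,z_3)\varphi(z_1,z_2)=0.
\end{equation}
For $X+Y+Z=0$ it implies
\begin{multline}\label{tt}
[a]f(X+a+b)f(Y)f(Z+b)+[b]f(X)f(Y-a-b)f(Z-a)\\
=[a+b]f(X+a)f(Y-b)f(Z).
\end{multline}
To see this, take $2(z_0,z_1,z_2,z_3)=(2X+Y+a,\,a+2b-Y,\,Y+a,\,Y-a)$ and then
replace $(X,Y,Z)$ by $(X+u,Y+u,Z-2u)$.

A special case of \eqref{ram} is Kronecker's identity
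$$\sum_{n=-\infty}^\infty\frac{w^n}{1-Zp^n}
=\frac{(p;p)_\infty^2\theta(wZ;p)}{\theta(w;p)\theta(Z;p)},\qquad p<|w|<1.$$
Splitting the sum according to $n$ modulo $3$ and continuing analytically gives
$$\sum_{k=0}^2w^k\frac{\theta(p^kw^3Z;p^3)}{\theta(p^kZ;p^3)}
=\theta(p;p^3)^2\,\frac{\theta(w^3;p^3)\theta(wZ;p)}{\theta(w;p)\theta(Z;p)}.$$
Given $\zeta$ with $\zeta^3=1$, write
$\{z\}=\rho^{z^2/3}q^{-z/2}\theta(\zeta q^z;p)$. The choice $w=\zeta q^{y-z}$,
$Z=Q^z$ then yields
\begin{equation}\label{kr}
\frac{[y]}{[z]}+\zeta\frac{f(y)}{f(z)}+\zeta^2\frac{f(-y)}{f(-z)}
=\frac{f(0)^2[y-z]\{y+2z\}}{[z]f(z)f(-z)\{y-z\}}.
\end{equation}

Finally, let $[k]!=[1]\dotsm[k]$, and define $F(k)$ for all integers $k$ by
$F(0)=1$ and $F(k)=f(k)F(k-1)$. With $\ep a_{-k}=1/\ep{aQ^{-k}}_k$ and
$S(k)=k(k+1)(2k+1)/6$,
\begin{equation}\label{con}
\begin{gathered}
[k]!=\rho^{S(k)}q^{-3k(k+1)/4}\ep Q_k,\qquad
F(k)=p^{-k/3}\rho^{S(k)}q^{-k(k+1)/4}\ep{pQ}_k,\\
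\ep{pQ}_{k-1}=\frac{\ep p_k}{\theta(p;p^3)},\qquad
\ep{pQ}_{-k-1}=\frac1{\theta(p;p^3)\ep{p^2Q}_k}.
\end{gathered}
\end{equation}

\section{A $q$-analogue of the CEKZ determinants}\label{qs}

We will compute the Toeplitz determinant
$$T_N(w)=\det_{0\le i,j\le N-1}\left(\oint z^{j-i}w(z)\right),\qquad
w=w_\om-\kappa w_{\om^2},$$
in two ways. First we diagonalize the contribution from $w_\om$. The triangular
matrices that do so consist of the coefficients of Pastro's biorthogonal
polynomials \cite{p}. Let
\begin{multline}\label{K}
K_{mn}=\frac{1-\om}{1-\om q^{m-n}}
\frac{(bc,q\om;q)_m(q\om^2;q)_n}{(c\om^2;q)_m(q,qb\om;q)_n}\\
\times{}_4\phi_3\left(\begin{matrix}q^{-m},q^{-n},c\om/q,b\om^2\\
bc,q^{-n}\om,q^{-m}\om^2\end{matrix};q,q\right).
\end{multline}

\begin{lemma}\label{pl}
Let $0<b,c,q<1$ and
$s=-\kappa\,(c\om^2,qb\om;q)_\infty/(c\om,qb\om^2;q)_\infty$. Then
$$\det_{0\le m,n\le N-1}(\delta_{mn}+sK_{mn})
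=T_N(w)\left(\frac{(q,bc;q)_\infty}{(c\om,qb\om^2;q)_\infty}\right)^N
\prod_{k=0}^{N-1}\frac{(c\om,qb\om^2;q)_k}{(q,bc;q)_k}.$$
\end{lemma}

\begin{proof}
We suppress the base $q$. Put $\alpha=\om/b$, $y=bc$ and
$M^\sigma_{ij}=(\sigma\alpha)_{i-j}/(\sigma\alpha y)_{i-j}$. By \eqref{ram},
the first two factors on the right multiply to $\det(M^1+sM^\om)$. Let
$$U_{mi}=\frac{(q^{-m},\alpha y)_i}{(q,q^{1-m}\alpha)_i}\,q^i,\qquad
V_{jn}=\frac{(q^{-n},q/\alpha)_j}{(q,q^{2-n}/\alpha y)_j}
\left(\frac qy\right)^j.$$
For $\sigma=\om$, and for generic $\sigma$, the $q$-Saalsch\"utz summation
\cite[(II.12)]{gr} gives
\begin{align*}
(M^\sigma V)_{in}&=\frac{(\sigma\alpha)_i}{(\sigma\alpha y)_i}\,
{}_3\phi_2\left(\begin{matrix}q^{-n},q/\alpha,q^{1-i}/\sigma\alpha y\\
q^{1-i}/\sigma\alpha,q^{2-n}/\alpha y\end{matrix};q,q\right)\\
&=\frac{(y,1/\sigma)_n}{(\alpha y/q,q/\sigma\alpha)_n}
\frac{(q\sigma,q^{-n}\sigma\alpha)_i}{(q^{1-n}\sigma,\sigma\alpha y)_i}.
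\end{align*}
Multiplication by $U$ produces the balanced series
$${}_4\phi_3\left(\begin{matrix}q^{-m},q\sigma,q^{-n}\sigma\alpha,\alpha y\\
q^{1-m}\alpha,q^{1-n}\sigma,\sigma\alpha y\end{matrix};q,q\right).$$
Sears's transformation \cite[(III.16)]{gr}, with the parameters in this order,
leads to
$$(UM^\sigma V)_{mn}=\frac{q^{-n}(q,y)_n}{(1/\alpha)_m(\alpha y/q)_n}
K^\sigma_{mn},$$
$$K^\sigma_{mn}=\frac{1-\sigma}{1-\sigma q^{m-n}}
\frac{(y,q\sigma)_m(q/\sigma)_n}{(\sigma\alpha y)_m(q,q/\sigma\alpha)_n}
\sum_{k=0}^{\min(m,n)}\frac{(q^{-m},q^{-n},\alpha y/q,1/\alpha)_k}
{(q,y,q^{-n}\sigma,q^{-m}/\sigma)_k}\,q^k.$$
Here $K^\om=K$. The sum is regular at $\sigma=1$, where for $m=n$ it telescopes
to $(\alpha y,q/\alpha)_n/(q,y)_n$. Hence $K^\sigma_{mn}\to\delta_{mn}$ as
$\sigma\to1$, and $\det(M^1+sM^\om)=\det(M^1)\det(I+sK)$. Since
$U_{kk}V_{kk}=q^{-k}(\alpha y,q/\alpha)_k/(\alpha y/q,1/\alpha)_k$, we also get
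$\det M^1=\prod_k(q,y)_k/(\alpha y,q/\alpha)_k$.
\end{proof}

The second computation uses the following factorization. Identities of this type
can be found in \cite{be}, and the choice of bases is modelled on the theory of
non-symmetric Askey--Wilson polynomials \cite{kb}. We write $g^*(z)=g(1/z)$.

\begin{lemma}\label{fl}
Let $\ell_k=\alpha_k+\beta_kz$ for $k=1,2$. Suppose that $\Delta=\Delta^*$ and
$W=\Delta\ell_1\ell_2/(1-z^2)$ are continuous on the unit circle. Then
\begin{align*}
T_{2n}(W)&=A_n(\Delta\ell_1\ell_1^*)A_n(\Delta\ell_2\ell_2^*),\\
T_{2n+1}(W)&=(\alpha_1\alpha_2-\beta_1\beta_2)A_{n+1}(\Delta)
A_n(\Delta\ell_1\ell_1^*\ell_2\ell_2^*).
\end{align*}
\end{lemma}

\begin{proof}
With $\lambda=\ell_1\ell_2/z$, consider the pairing
$$(g,h)=\oint gh^*W
=\frac12\oint\Delta\,\frac{\lambda gh^*-\lambda^*g^*h}{z^{-1}-z}.$$
The last expression is a polynomial in the $\alpha_k$ and $\beta_k$, so we may
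use it as the definition and take them generic. Now $T_N(W)$ is the Gram
determinant of the first $N$ terms of $1,z,z^{-1},z^2,\dots$. By
unitriangularity we may use $1,z,\xi,z\xi,\xi^2,\dots$ instead.

Let $N=2n$ and $\delta=\alpha_2\beta_1-\alpha_1\beta_2$. Let $g$ run through
$z\ell_1^*\xi^j$, $z\ell_2^*\xi^j$ and $h$ through $\ell_1\xi^j$,
$\ell_2\xi^j$, where $j<n$. This multiplies the determinant by $(-\delta^2)^n$.
The new matrix is block diagonal. Its blocks are $\delta$ and $-\delta$ times
the moment matrices of $\Delta\ell_1\ell_1^*$ and $\Delta\ell_2\ell_2^*$.

Let $N=2n+1$ and $\delta=\alpha_1\alpha_2-\beta_1\beta_2$. Modulo the span of
$1$ and $\xi$ we have $\lambda^*\equiv\delta z\equiv-\lambda$. Replace $z\xi^j$
by $\lambda^*\xi^j$ in the first argument and by $\lambda\xi^j$ in the second.
Again the determinant is multiplied by $(-\delta^2)^n$ and the matrix becomes
block diagonal. The blocks are $\delta$ and $-\delta$ times the moment matrices
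of $\Delta$ and $\Delta\lambda\lambda^*$, of sizes $n+1$ and $n$.
\end{proof}

Now let $t^6=1$ and $c=q^eb$, where
\begin{equation}\label{st}
(e,s)=\begin{cases}\left(0,\;t\,\dfrac{b-\om}{1-b\om}\right),&t^3=1,\\[2mm]
(1,\;t),&t^3=-1.\end{cases}
\end{equation}
In Lemma~\ref{pl}, this means that $\kappa=\om t$ and $\kappa=-t$, respectively.
By \eqref{qp} and \eqref{qq},
$$w(\tilde z)=\eta\,C\,\Delta_{a,\beta}(z)\,\frac{\ell_1(z)\ell_2(z)}{1-z^2},$$
with the following data:
$$\begin{array}{c|cccccc}
t&\tilde z&\eta&a&\beta&\ell_1&\ell_2\\ \hline
1&z&1&1&b&z&1-z\\
\om&q^{-1/2}/z&-\om^2&Q^{1/2}&q^{-1/2}b&1&1-\beta z\\
\om^2&q^{1/2}z&-\om&Q^{1/2}&q^{-1/2}b&q^{1/2}z&1-\beta z\\
-1&q^{1/2}z&-\om&Q^{1/2}&q^{1/2}b&q^{1/2}z&1\\
-\om&z&1&1&b&z-b&1-z\\
-\om^2&q/z&-\om^2&1&b&z-b&1-z
\end{array}$$
If $0<b<q<1$, the substitution $z\mapsto\tilde z$ keeps the unit circle inside
the annulus of \eqref{ram}, so it preserves $T_N$. Moreover,
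$$(1-az)(1-a/z)\Delta_{a,\beta}=\Delta_{aQ,\beta},\qquad
(1-\beta z)(1-\beta/z)\Delta_{a,\beta}=\Delta_{a,\beta q}.$$
Thus, all determinants arising from Lemma~\ref{fl} are given by \eqref{aw}.

To remove the infinite products, let
$\Lambda=(Q;Q)_\infty(qb,bc;q)_\infty/(Qb^3;Q)_\infty$, so that
$$C\,\frac{(q,bc;q)_\infty}{(c\om,qb\om^2;q)_\infty}
=\frac{(1-\om)\Lambda}{(1-b\om)^{1-e}}.$$
If $a\beta^3=Q^ib^3$ and $a\beta=q^jb$, then $\Lambda^nA_n(\Delta_{a,\beta})$
equals
\begin{equation}\label{G}
G_n^{ij}=\prod_{k=0}^{n-1}
\frac{(Q;Q)_k(qb;q)_{3k+j-1}(bc;q)_{3k+3i-j+1-e}}
{(Qb^3;Q)_{2k+i}(Q^{k+i}b^3;Q)_k},
\end{equation}
where $(qb;q)_{-1}=1/(1-b)$. Combining the two lemmas, we obtain the following
identity of rational functions in $b$ and $q$.

\begin{theorem}\label{qt}
Let $t^6=1$ and $c=q^eb$. In the notation \eqref{K}, \eqref{st} and \eqref{G},
$$\det_{0\le m,n\le N-1}(\delta_{mn}+sK_{mn})
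=\left(\frac{\eta(1-\om)}{(1-b\om)^{1-e}}\right)^NZ_N
\prod_{k=0}^{N-1}\frac{(c\om,qb\om^2;q)_k}{(q,bc;q)_k},$$
where
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
t&\eta&Z_{2n}&Z_{2n+1}\\ \hline
1&1&G_n^{00}G_n^{13}&G_{n+1}^{00}G_n^{13}\\
\om&-\om^2&G_n^{01}G_n^{12}&G_{n+1}^{01}G_n^{12}\\
\om^2&-\om&q^nG_n^{01}G_n^{12}&bq^nG_{n+1}^{01}G_n^{12}\\
-1&-\om&q^n(G_n^{12})^2&0\\
-\om&1&G_n^{11}G_n^{13}&(1-b)G_{n+1}^{00}G_n^{24}\\
-\om^2&-\om^2&G_n^{11}G_n^{13}&(1-b)G_{n+1}^{00}G_n^{24}.
\end{array}$$
\end{theorem}

Put $b=q^{(x+1-e)/2}$ and let $q\to1$. Then $s\to t$, and the Chu--Vandermonde
summation gives
$$(-\om)^{n-m}\frac{(bc;q)_n}{(bc;q)_m}K_{mn}\to\binom{x+m+n}n.$$
Hence Theorem~\ref{qt} is a $q$-analogue of all the evaluations of \eqref{cd}.

The matrix in \cite[Thm.~6.4]{r} is a rescaled Gram matrix of the form
$\oint gh\,w^*$ on the span of the first $N$ terms of $1,z,z^{-1},\dots$, where
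$w$ is our weight for $t=1$. Since $w^*=w/z$, the Gram determinant of the
monomials is $\pm T_N(w)$. That theorem is therefore equivalent to the case
$t=1$ of Theorem~\ref{qt}.

\section{An elliptic analogue of Andrews's determinant}\label{es}

Fix an integer $x\ge0$ and a cube root of unity $\zeta$. Let
\begin{multline}\label{B}
B_{mn}=q^{3m+\binom{x+2}2}\frac{\ep Q_{m+n+x}}{\ep Q_{m+x}\ep Q_n}\\
\times\theta(p^2Q^{2m+x+1};p^3)
\frac{\ep{p^2Q}_m\ep{p^2Q}_{n+x}\ep p_{m-n}}{\ep{pQ}_{m+n+x+1}\ep{p^2Q}_{m-n}}
\end{multline}
and
$$D_N=\det_{0\le m,n\le N-1}\big(\delta_{mn}+(-1)^x\zeta B_{mn}\big),
\qquad D_0=1.$$
The second line of \eqref{B} equals $1$ when $p=0$. As $D_N$ is meromorphic for
$|p|<1$, $q\ne0$, it suffices to compute it for $p$ and $q$ as in \S\ref{pre}.

We begin by expressing $B$ through an operator of order three. For
$d\in\mathbb Z$, let $W_d$ be the complex vector space with generators
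$e(i,j,l)$, where $i,j,l$ are integers with sum $d$, and relations
\begin{equation}\label{rel}
f(l-j)e(i+1,j,l)+f(i-l)e(i,j+1,l)+f(j-i)e(i,j,l+1)=0
\end{equation}
for $i+j+l=d-1$. The relations are preserved by the rotation
$Re(i,j,l)=e(l,i,j)$. They are also preserved by the translation
$e(i,j,l)\mapsto e(i+1,j+1,l+1)$, which identifies $W_d$ with $W_{d+3}$.

Let $\bin la=[l][l-1]\dotsm[l-a+1]/[a]!$ for $a\ge0$, and $\bin la=0$ for
$a<0$. The next lemma is a form of the elliptic binomial theorem, cf.\
\cite{r6,s}.

\begin{lemma}\label{ll}
For each integer $s$, there is a linear functional $\lambda_s$ on $W_d$ such
that, with $a=s-i$ and $b=d-s-j$,
$$\lambda_s\big(e(i,j,l)\big)=(-1)^l\bin la f(d-2s)
\frac{F(a-j-1)F(i)F(j-s-1)}{F(-j-1)F(i-b)F(d-s-i)}.$$
\end{lemma}

\begin{proof}
We must check \eqref{rel}. There, $a+b=l+1$. Put $X=-j-1$, $Y=i+1$ and $Z=j-i$.
After a common factor is cancelled, the required identity is \eqref{tt} with
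$[a],[b],[a+b]$ replaced by $\bin l{a-1},\bin la,\bin{l+1}a$. For $a>0$, the
second triple is $\bin l{a-1}/[a]$ times the first. For $a=0$ it is $(0,1,1)$
and for $a<0$ it is zero, and in both cases the identity is trivial.
\end{proof}

Note that $\lambda_s(e(i,j,l))$ is zero for $i>s$ and non-zero for $i=s$, and
that $\lambda_s(e(i,j,0))=\delta_{is}$.

Let $U(\alpha,\beta,\gamma)\subseteq W_d$ be spanned by the triangle of
generators with $i\ge\alpha$, $j\ge\beta$, $l\ge\gamma$. By \eqref{rel}, it is
spanned by the side $l=\gamma$. Translating to $\gamma=0$ and applying the
$\lambda_s$, we see that this side is a basis. By rotation, so are the other
two sides.

In $W_{x-1}$, let $e_n=e(n+x,-n-1,0)$. Then $\lambda_{m+x}(e_n)=\delta_{mn}$ and
\begin{multline*}
\lambda_{m+x}(Re_n)=(-1)^{m+n+x+1}\frac{[m+n+x]!}{[m+x]!\,[n]!}\\
\times\frac{f(-2m-x-1)F(m-n-1)F(n-m-1)}{F(-m-1)F(-n-x-1)F(m+n+x+1)}.
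\end{multline*}
By \eqref{con}, this can be written
\begin{equation}\label{RB}
\lambda_{m+x}(Re_n)=(-1)^{x+1}\frac{c_m}{c_n}B_{mn},
\end{equation}
where $c_m=(-1)^mq^{(x/2-1)m}\rho^{S(m)-S(m+x)+(2m+x+1)^2/2}$. With
$T=\zeta R$, we conclude that
\begin{equation}\label{DT}
D_N=\det_{0\le m,n\le N-1}\big(\lambda_{m+x}((1-T)e_n)\big).
\end{equation}

We need two more functionals. On the span of the generators with $i\ge\alpha$,
let
$$L_\alpha\big(e(i,j,l)\big)=\delta_{i\alpha}(-1)^{l-i}\frac{F(j-i-1)}{F(i-l)}.$$
This is well defined, being a constant multiple of $\lambda_\alpha$ there, and it
is compatible with translation. On $U(0,0,0)$, let $P=L_0R^{-1}$, that is,
$$P\big(e(i,j,l)\big)=\delta_{j0}(-1)^i\frac{F(l-1)}{F(-i)}.$$
From now on we fix $N\ge0$ and write
$$\nu=N+1,\qquad M=2N+x+1,\qquad d=M+\nu,\qquad
\Gamma=\frac{(-1)^\nu F(N)F(N+x)}{F(-M)F(-M-1)}.$$

\begin{lemma}\label{kl}
If $\Phi\in U(M,0,0)\subseteq W_d$ and $(1+T+T^2)\Phi=0$, then
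$$P(\Phi)D_{N+1}=\Gamma L_M(\Phi)D_N.$$
\end{lemma}

\begin{proof}
Translate $\Phi$ by $-\nu$ to $\Phi'\in U(N+x,-\nu,-\nu)\subseteq W_{x-1}$. In
$W_{x-1}$, let $H=U(0,0,0)$ and let $V$ be the span of $e_0,\dots,e_N$. The
space $H$ is $R$-invariant and is annihilated by $\lambda_s$ for $s\ge x$. We
have $U(0,-\nu,0)=H+V$ and $U(0,0,-\nu)=H+RV$. Each generator $e(0,j,l)$ has
$j\ge0$ or $l\ge0$, since $j+l\ge-1$. Hence these two spaces add up to
$U(0,-\nu,-\nu)$, and
$$\Phi'\equiv y+Ty'\pmod H,\qquad y,y'\in V.$$

The hypothesis gives $(1+T+T^2)(y+y')\in H$. Suppose that $y+y'\neq0$, and let
$e_k$ be the last basis vector occurring in it. The functional $\lambda_{-k-1}$
annihilates $H$, $V$, $RV$ and $R^2e_n=e(-n-1,0,n+x)$ for $n<k$, but not
$R^2e_k$. This is a contradiction. Thus $\Phi'\equiv(1-T)y\pmod H$.

Write $y=\sum_ny_ne_n$. For $0\le m\le N$ we obtain
$$\sum_{n=0}^N\lambda_{m+x}\big((1-T)e_n\big)y_n
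=\delta_{mN}\lambda_{N+x}(\Phi').$$
By \eqref{DT} and Cramer's rule, $y_ND_{N+1}=\lambda_{N+x}(\Phi')D_N$.
Translating back takes $e_N$ to $\hat e=e(M,0,\nu)$, while $H$, $RV$ and
$e_0,\dots,e_{N-1}$ go into the kernel of $P$. Therefore
$y_N=P(\Phi)/P(\hat e)$. Also, $\lambda_{N+x}(\Phi')=L_M(\Phi)/L_M(\hat e)$.
Since $P(\hat e)/L_M(\hat e)=\Gamma$, the lemma follows.
\end{proof}

The vector $\Phi$ will be built from the solution of an interpolation problem.

\begin{lemma}\label{sl}
Let $\alpha,\beta,\gamma\le d$ be integers with sum $2d+1$. The triples
$$(\psi_0,\psi_1,\psi_2)\in U(\alpha,0,0)\times U(\beta,0,0)\times U(\gamma,0,0)$$
with $\psi_0+R\psi_1+R^2\psi_2=0$ in $W_d$ form a one-dimensional space. It is
spanned by a triple for which
\begin{align*}
P(\psi_0)&=(-1)^d\frac{[\beta-1]!}{[d]!\,[d-\alpha]!}
\frac{F(-1)F(\beta-d-1)F(\gamma-1)}{F(-\alpha)F(d-\gamma)},\\
P(\psi_2)&=(-1)^{d+\alpha+\beta}\frac{[\alpha-1]!}{[d]!\,[d-\beta]!}
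\frac{F(-1)F(\beta-1)F(\gamma-d-1)}{F(d-\alpha)F(-\gamma)},\\
L_\alpha(\psi_0)&=(-1)^\alpha\frac{[d-\gamma]!}{[\alpha]!\,[d-\alpha]!}
\frac{F(d-\beta)F(-\alpha-1)F(\beta-\alpha-1)}
{F(\alpha-\gamma)F(d-\alpha)F(\alpha)}.
\end{align*}
\end{lemma}

\begin{proof}
Expand $\phi=-R^2\psi_2\in U(0,0,\gamma)$ as $\sum_{s=0}^dg_s\,e(s,d-s,0)$, so
that $g_s=\lambda_s(\phi)$. In this basis, $\psi_0$ involves only $s\ge\alpha$
and $R\psi_1$ only $s\le d-\beta$, where $d-\beta<\alpha$. The triples thus
correspond to those $\phi\in U(0,0,\gamma)$ for which
\begin{equation}\label{van}
g_s=0,\qquad d-\beta<s<\alpha.
\end{equation}
These are $d-\gamma$ conditions on a space of dimension $d-\gamma+1$, so a
non-zero solution exists.

Let $\chi_r(s)=[s-r]f(d-s-r)$ and
$$h_s=\frac{f(d-2s)F(s-d+\gamma-1)F(-s-1)}{[s]!\,[d-s]!\,F(s-\gamma)F(d-s)}.$$
For $i,j\geq 0$ and $0\le s\le d$, Lemma~\ref{ll} shows that
$\lambda_s(e(i,j,\gamma))$ equals
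$$h_s\prod_{r=0}^{i-1}\chi_r(s)\prod_{r=0}^{j-1}\chi_{d-r}(s)$$
times a factor independent of $s$. We have $\chi_r(s)=\varphi(r-z,s-z)$ with
$z=(d+u)/2$. By \eqref{wei}, this skew-symmetric matrix has rank two, so
$\chi_r(s)=\det(\xi_r,\xi_s)$ for some vectors $\xi_r\in\mathbb C^2$. They are
pairwise independent, since $\chi_r(s)\ne0$ for $r\ne s$. Thus $g_s/h_s$ is the
value at $\xi_s$ of a binary form of degree $d-\gamma$. The conditions
\eqref{van} prescribe all its zeros. Up to a constant factor,
$$g_s=h_s\prod_{r=d-\beta+1}^{\alpha-1}[s-r]f(d-s-r).$$
Inserting this in
\begin{gather*}
P(\psi_0)=(-1)^d\frac{F(-1)}{F(-d)}\,g_d,\qquad
P(\psi_2)=-L_0(\phi)=-F(d-1)g_0,\\
L_\alpha(\psi_0)=(-1)^\alpha\frac{F(d-2\alpha-1)}{F(\alpha)}\,g_\alpha
\end{gather*}
gives the stated values.
\end{proof}

We apply Lemma~\ref{sl} with
$$(\alpha,\beta,\gamma)=(M+\ve_0,M+\ve_1,M+\ve_2),\qquad\ve_k\in\{0,1\}.$$
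The condition on the sum becomes $\ve_0+\ve_1+\ve_2=2-x$, which is why we need
$x\le2$. The vector
$$\Phi=\psi_0+\zeta^2\psi_1+\zeta\psi_2=\sum_{k=0}^2T^{-k}R^k\psi_k$$
lies in $U(M,0,0)$. As $(1+T+T^2)T^{-k}=1+T+T^2$, it satisfies the hypothesis
of Lemma~\ref{kl}.

Let
$$r_0=\frac{[M]}{[-\nu]},\qquad r_1=\frac{f(M)}{f(-\nu)},\qquad
r_2=\frac{f(-M)}{f(\nu)},\qquad\mu=\frac{f(0)}{[\nu]f(\nu)f(-\nu)},$$
$$\Pi=\frac{[d-1]!\,[N]!}{[M-1]!\,[M]!}\,
\frac{F(N)^2F(N+x)}{f(0)F(-N-1)F(M-1)F(M)}.$$
Dividing the formulas in Lemma~\ref{sl} gives
$$\frac{P(\psi_2)}{P(\psi_0)}
=r_0^{\ve_0-\ve_1}r_1^{\ve_1-\ve_2}r_2^{\ve_2-\ve_0}$$
and, if $\ve_0=0$,
$$\frac{\Gamma L_M(\psi_0)}{P(\psi_0)}=\frac{\Pi\,[d]f(0)^2}{\mu}
\left(-\frac\mu{r_0}\right)^{\ve_1}\left(\frac\mu{r_1}\right)^{\ve_2}.$$
The triple $(\psi_1,\psi_2,\psi_0)$ solves the problem with parameters
$(\beta,\gamma,\alpha)$. By uniqueness, both formulas therefore remain true when
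all indices on $\psi$ and $\ve$ are shifted modulo $3$. After rescaling the
triple, we have for each $k$
$$P(\psi_k)=r_2^{\ve_k}r_0^{\ve_{k+1}}r_1^{\ve_{k+2}},\qquad
\Gamma L_M(\psi_k)=(1-\ve_k)(-1)^{\ve_{k+1}}\Pi\,[d]f(0)^2\mu^{1-x}.$$

For $x=0$, take $\zeta=1$ and $\ve=(0,1,1)$. Then
$\Gamma L_M(\Phi)=-\Pi\,[d]f(0)^2\mu$. By \eqref{kr} with $(y,z)=(-\nu,M)$,
$$P(\Phi)=r_0r_1r_2\left(\frac1{r_0}+\frac1{r_1}+\frac1{r_2}\right)
=-\mu f(0)[d]\frac{\{d-1\}}{\{d\}}.$$
For $x=1$, take $\zeta\ne1$ and $\ve=(0,0,1)$. Then
$\Gamma L_M(\Phi)=(1-\zeta^2)\Pi\,[d]f(0)^2$. By \eqref{kr} with
$(y,z)=(M,-\nu)$,
$$P(\Phi)=\zeta^2(r_0+\zeta r_1+\zeta^2r_2)
=-\zeta^2\mu f(0)[d]\frac{\{0\}}{\{d\}}.$$
For $x=2$, take $\zeta=1$ and $\ve=(0,0,0)$. Then
$\Gamma L_M(\Phi)=3\Pi\,[d]f(0)^2/\mu$ and $P(\Phi)=3$.

In each case $P(\Phi)\ne0$, and Lemma~\ref{kl} yields
$$D_{N+1}=D_N\,\Pi\times\begin{cases}
f(0)\{d\}/\{d-1\},&x=0,\\
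(1-\zeta)[\nu]f(\nu)f(-\nu)\{d\}/\{0\},&x=1,\\
f(0)[\nu]f(\nu)f(-\nu)[d],&x=2.
\end{cases}$$

It remains to return to multiplicative notation. By \eqref{con}, $\Pi$ is a
quotient of symbols $\ep{\,\cdot\,}$ times
$$p^{(x+1)/3}q^{3Nx+(x+1)(2x+1)/2}\rho^{-E},$$
where $E=2N+1$, $6\nu^2$, $d^2+3\nu^2$ for $x=0,1,2$. These powers cancel
against those in the last factor. We also use
$$\theta(z;p)=\prod_{k=0}^2\theta(p^kz;p^3),\qquad
\frac{1-\om^{\pm1}}{\theta(\om^{\pm1};p)}=\theta(p;p^3).$$
Finally, for $x=0$ the substitution $q\mapsto\zeta q$ takes $B$ to $\zeta B$,
which removes the restriction $\zeta=1$. This proves our main result.

\begin{theorem}\label{et}
Let $B_{mn}$ be given by \eqref{B}. As meromorphic functions of $|p|<1$ and
$q\ne0$,
\begin{multline*}
\det_{0\le m,n\le N-1}(\delta_{mn}+tB_{mn})\\
=\theta(p;p^3)^N\prod_{k=0}^{N-1}
\frac{\ep Q_{3k+x+1}\ep Q_k\ep{pQ}_k^2\ep{pQ}_{k+x}\ep{p^2Q}_k}
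{\ep Q_{2k+x}\ep Q_{2k+x+1}\ep{pQ}_{2k+x}\ep{pQ}_{2k+x+1}}\,Y_k
\end{multline*}
in each of the following cases:
\begin{align*}
x&=0,&t&\in\{1,\om,\om^2\},&
Y_k&=\theta(t^2q^{3k+2};p)/\theta(tq^{3k+1};p),\\
x&=1,&t&\in\{-\om,-\om^2\},&
Y_k&=\theta(Q^{k+1};p)\,\theta(-tQ^{k+1};p),\\
x&=2,&t&=1,&
Y_k&=\theta(Q^{k+1};p)\,\theta(Q^{3k+4};p^3).
\end{align*}
\end{theorem}

For $p=0$ the determinant is \eqref{md}, and as $q\to1$ it tends to \eqref{cd}
for every $p$. The pattern $t=(-1)^x\zeta$ does not continue to $x=3$. Indeed,
for $t=-1$ and $N=2$, \eqref{md} is then $1-q^{10}(1+Q+\dots+Q^5)+q^{35}$. This
polynomial changes sign on $0<q<1$, so it is not a product of cyclotomic
polynomials.

\section{Elliptic enumeration of plane partitions}\label{ps}

To interpret Theorem~\ref{et}, we attach weights to the usual lattice path
encodings, see \cite{cekz,l}. Identify $(i,h)\in\mathbb Z^2$ with the generator
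$e(i,x+h-i,-h-1)$ of $W_{x-1}$. By \eqref{rel}, minus this generator is the
combination of $(i+1,h)$ and $(i,h-1)$ with coefficients
$$\frac{f(i-2h-x)}{f(i+h+1)},\qquad\frac{f(h-2i+x-1)}{f(i+h+1)}.$$
For $h\ge0$, we take these as the weights of the steps right and down from
$(i,h)$. Iterating the relation shows that
$(-1)^{m+n+x+1}\lambda_{m+x}(Re_n)$ is the total weight of the paths from
$(0,n)$ to $(m+x,-1)$. Expand $\det(I+B)$ in principal minors. By \eqref{RB} and
the Lindstr\"om--Gessel--Viennot lemma, it is the total weight of all families
of disjoint paths from $(0,n)$ to $(n+x,-1)$, where $n$ runs through an
arbitrary subset of $\{0,\dots,N-1\}$.

Such a path is described by $n+x=a_0\ge a_1\ge\dots\ge a_n\ge0$, where $(a_h,h)$
is its last point at height $h$. A path $(a_h')$ with $n'<n$ avoids it if and
only if
\begin{equation}\label{ni}
a'_h<a_{h+1},\qquad0\le h\le n'.
\end{equation}
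For $h\ge1$, raising $a_h$ from $i-1$ to $i$ changes two steps. Since
$f(a-1)/f(a+1)=\rho^{-4a}v(a)$, with $v$ as in \eqref{v}, the weight is
multiplied by
$$v_x(i,h)=v(i-2h-x)\,v(h-2i+x)\,v(i+h).$$
The path with $a_1=\dots=a_n=0$ has weight
$$\frac{f(-2n-x-1)}{f(n+x+1)}\prod_{h=1}^n\frac{f(h+x-1)}{f(h+1)}
\prod_{i=0}^{n+x-1}\frac{f(i-x)}{f(i+1)}.$$
By telescoping, this is $v(0)\prod_{i=1}^nv_0(i,0)$ for $x=0$ and
$\prod_{i=1}^{n+2}v_2(i,0)$ for $x=2$. In these two cases a general path
therefore has weight $\prod_{h=0}^n\prod_{i=1}^{a_h}v_x(i,h)$, with an extra
factor $v(0)$ when $x=0$.

A cyclically symmetric plane partition is an order ideal
$\pi\subseteq\{0,\dots,N-1\}^3$ that is invariant under cyclic permutation of
the coordinates. For each $r$ with $(r,r,r)\in\pi$, define a path with $x=0$ by
$a_h=\max\{i:(r+i,r+h,r)\in\pi\}$. This is the standard bijection onto families
satisfying \eqref{ni}. The fixed point $(r,r,r)$ accounts for the factor $v(0)$.
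Every other orbit has a unique representative $(r+i,r+h,r)$ with $i\ge1$ and
$h\ge0$, and contributes $v_0(i,h)$ to the summand in \eqref{em}. This orbit
weight is the weight of a unit cube in \cite{bgr}, with nome $p^3$, base $Q$ and
$(u_1,u_2,u_3)=(p,p,p^{-2})$.

A descending plane partition is a shifted array $(d_{rs})_{s\ge r}$ of positive
integers, decreasing weakly along rows and strictly down columns. The first
entry of each row must exceed the length of that row and be at most the length
of the preceding row, if there is one. Pad each row with zeros and read it as a
path with $x=2$. The conditions between consecutive rows are then exactly
\eqref{ni}. We have thus obtained the following consequence of
Theorem~\ref{et}.

\begin{corollary}
Cyclically symmetric plane partitions in a cube of side $N$ satisfy
\eqref{em}. Descending plane partitions with entries at most $N+1$ satisfy
\begin{multline*}
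\sum_{(d_{rs})}\prod_{r,s}\prod_{i=1}^{d_{rs}}v_2(i,s-r)\\
=\theta(p;p^3)^N\prod_{k=1}^{N}
\frac{\ep Q_{3k+1}\ep Q_k\ep{pQ}_{k-1}\ep{pQ}_k\ep{pQ}_{k+1}\ep{p^2Q}_k}
{\ep Q_{2k}\ep Q_{2k+1}\ep{pQ}_{2k}\ep{pQ}_{2k+1}}.
\end{multline*}
\end{corollary}

For $p=0$ the last summand is $Q^{\sum d_{rs}}$, and the identity is the
conjecture of Andrews proved in \cite{mrr}.

\begin{thebibliography}{99}

\bibitem{ai} F. Aigner, \emph{A new determinant for the $Q$-enumeration of
alternating sign matrices}, J. Combin. Theory Ser. A 180 (2021), 105412.

\bibitem{a} G. E. Andrews, \emph{Plane partitions (III): The weak Macdonald
conjecture}, Invent. Math. 53 (1979), 193--225.

\bibitem{be} E. L. Basor and T. Ehrhardt, \emph{Some identities for
determinants of structured matrices}, arXiv:math/0008075.

\bibitem{bgr} A. Borodin, V. Gorin and E. M. Rains, \emph{$q$-Distributions on
boxed plane partitions}, Selecta Math. 16 (2010), 731--789.

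\bibitem{cekz} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare,
\emph{Enumeration of lozenge tilings of hexagons with a central triangular
hole}, J. Combin. Theory Ser. A 95 (2001), 251--334.

\bibitem{cp} F. Colomo and A. G. Pronko, \emph{Square ice, alternating sign
matrices, and classical orthogonal polynomials}, J. Stat. Mech. (2005), P01005.

\bibitem{dktw} H. Du, C. Koutschan, T. Thanatipanonda and E. Wong,
\emph{Binomial determinants for tiling problems yield to the holonomic ansatz},
European J. Combin. 99 (2022), 103437.

\bibitem{gr} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series},
2nd ed., Cambridge University Press, 2004.

\bibitem{kb} T. H. Koornwinder and F. Bouzeffour, \emph{Nonsymmetric
Askey--Wilson polynomials as vector-valued polynomials}, Appl. Anal. 90 (2011),
731--746.

\bibitem{kt} C. Koutschan and T. Thanatipanonda, \emph{A curious family of
binomial determinants that count rhombus tilings of a holey hexagon},
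J. Combin. Theory Ser. A 166 (2019), 352--381.

\bibitem{kr} C. Krattenthaler, \emph{Advanced determinant calculus},
S\'em. Lothar. Combin. 42 (1999), B42q.

\bibitem{l} P. Lalonde, \emph{Lattice paths and the antiautomorphism of the
poset of descending plane partitions}, Discrete Math. 271 (2003), 311--319.

\bibitem{mrr} W. H. Mills, D. P. Robbins and H. Rumsey, Jr., \emph{Proof of the
Macdonald conjecture}, Invent. Math. 66 (1982), 73--87.

\bibitem{p} P. I. Pastro, \emph{Orthogonal polynomials and some $q$-beta
integrals of Ramanujan}, J. Math. Anal. Appl. 112 (1985), 517--540.

\bibitem{r6} H. Rosengren, \emph{An elementary approach to $6j$-symbols
(classical, quantum, rational, trigonometric, and elliptic)}, Ramanujan J. 13
(2007), 131--166.

\bibitem{r} H. Rosengren, \emph{New proofs of determinant evaluations related
to plane partitions}, Electron. J. Combin. 19 (2012); arXiv:1204.3424.

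\bibitem{s} M. Schlosser, \emph{Elliptic enumeration of nonintersecting lattice
paths}, J. Combin. Theory Ser. A 114 (2007), 505--521.

\bibitem{st} Yu. G. Stroganov, \emph{Izergin--Korepin determinant at a third
root of unity}, Theoret. and Math. Phys. 146 (2006), 53--62.

\end{thebibliography}

\end{document}
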